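# Learning Distributions under Arbitrary Information Constraints: Optimal Sample Complexity and a Threshold for Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ players holds one sample from an unknown distribution on $k$ symbols and must report it through a channel from a prescribed family $\mathcal W$. A referee wants to learn the distribution to total variation distance $\varepsilon$. The optimal number of players was known for particular families, notably communication and privacy constraints. For a general family, only lower bounds were available.

We determine the sample complexity for every family $\mathcal W$ when $\varepsilon\le c/\sqrt{\log k}$. It is $\Theta(\Gamma(\mathcal W)/\varepsilon^2)$ with universal constants, where $\Gamma(\mathcal W)$ is an explicit saddle value of the Fisher information matrices of the channels. The upper bound uses a fixed list of channels, and the lower bound holds for fully interactive protocols. In this range, neither shared randomness nor interaction helps under any constraint.

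The range is optimal up to the constant $c$. For $\varepsilon\ge C/\sqrt{\log k}$ there are constraints under which two rounds of interaction save a factor polynomial in $k$, and the saving is $\Omega(k)$ at constant accuracy. For families closed under relabeling of the symbols, the formula holds at every accuracy below a universal constant.

## I. Introduction

In many inference problems the analyst never sees the data. Each sample is compressed, privatized, or accessed through a restricted query before it leaves its owner. Acharya, Canonne, and Tyagi [1] proposed a single model for these situations, in which the allowed ways of reporting a sample form a family of channels $\mathcal W$. Three examples are the following.

- (a) *Communication constraints:* all channels with at most $2^\ell$ outputs.
- (b) *Local differential privacy ($\rho$-LDP):* all channels with $W(y\mid x)\le e^\rho W(y\mid x')$ for all $x,x',y$.
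- (c) *Restricted measurements:* for instance, the threshold queries $x\mapsto\mathbb 1\{x\le t\}$, or one fixed noisy channel.

The stated objective of [1] is to characterize sample complexity as a function of $\mathcal W$. For learning, that paper gives a general lower bound, which is tight for (a) and for (b) with $\rho\le1$. Acharya, Canonne, Liu, Sun, and Tyagi [3] extended the bound to sequentially interactive protocols and asked for which constraints interaction helps. Neither paper gives an upper bound for a general family, and their lower bound can be off by polynomial factors.

We give matching bounds for learning under every family, and we locate the accuracy at which interaction starts to help.

### A. Information-constrained learning framework

Let $k\ge2$, and let $\Delta_k$ be the set of distributions on $[k]$. Players $1,\dots,n$ hold independent samples $X_1,\dots,X_n$ from an unknown $p\in\Delta_k$. The family $\mathcal W$ is an arbitrary, possibly infinite, set of channels with input alphabet $[k]$. Output alphabets, coins, and transcripts are finite.

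In a *deterministic* protocol, player $j$ passes $X_j$ through a channel $W_j\in\mathcal W$ fixed in advance and sends the output $Y_j$. In a *private-coin* protocol she selects $W_j$ using her own coins. In a *public-coin* protocol the channels are functions of a shared variable $U$, which the referee also sees. In a *sequentially interactive* protocol, $W_j$ is a function of $(U,Y_1,\dots,Y_{j-1})$.

A *design* is a finitely supported distribution $\mu$ on $\mathcal W$. We identify it with the channel that draws $W\sim\mu$ independently of its input, applies $W$, and outputs the pair $(W,Y)$.

**Definition I.1 (Fully interactive protocols).** A blackboard initially contains public coins $U$. At each step its content determines which player writes next. That player writes a random symbol that depends on her sample and on the board. The final content is the transcript $\tau$. The protocol *uses $\mathcal W$* if, for every $j$ and every fixing of the other players' samples, the channel $X_j\mapsto\tau$ is a post-processing of some design.

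This class contains all the previous ones. It also contains blackboard protocols with $\ell$ bits per player in case (a), and fully interactive $\rho$-LDP protocols in case (b).

An *$(n,\varepsilon)$-estimator* is a protocol with $n$ players together with an estimate $\hat p(\tau)$ satisfying
$$\sup_{p\in\Delta_k}\Pr\big[d_{\rm TV}(\hat p,p)>\varepsilon\big]<1/12 .$$
The least $n$ for which one exists in each of the five classes is denoted
$$n_{\rm full}\le n_{\rm seq}\le n_{\rm pub}\le n_{\rm priv}\le n_{\rm det}.$$

### B. Summary of results and techniques

Write $W^y=(W(y\mid x))_{x\in[k]}$ for a row of $W$, and let $T=\{v\in\mathbb R^k:\sum_xv_x=0\}$. For a distribution $q$ with positive entries, the Fisher information matrices of a channel and of a design are
$$J_W(q)=\sum_y\frac{W^y(W^y)^{\top}}{\langle W^y,q\rangle},\qquad J_\mu(q)=\sum_W\mu(W)J_W(q),$$
where zero rows are omitted. For $v\in T$, the number $v^\top J_W(q)v$ is the chi-square distance between the outputs of $W$ on $q+v$ and on $q$.

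**Definition I.2.** For a positive semidefinite form $J$ on $T$, let
$$\sigma_i(J)=\sup\{v_i: v\in T,\ v^\top Jv\le1\},\qquad S(J)=\sum_{i=1}^k\sigma_i(J).$$
The *learning complexity* of $\mathcal W$ is
$$\Gamma(\mathcal W)=\sup_{q>0}\ \inf_\mu\ S\big(J_\mu(q)\big)^2\in(0,\infty].$$

Thus $\sigma_i$ is the Cramér–Rao standard deviation for the probability of symbol $i$. The function $S(J_\mu(q))$ is concave in $q$ and convex in $\mu$ (Section VI).

Our main result, Theorem IV.1, states that for every $\mathcal W$ and every $\varepsilon$ below a universal constant $\varepsilon_0$,
$$\frac{c\,\Gamma(\mathcal W)}{\varepsilon^2\max\{1,\,ke^{-c/\varepsilon^2}\}^2}\ \le\ n_{\rm full}\ \le\ n_{\rm det}\ \le\ \frac{C\,\Gamma(\mathcal W)}{\varepsilon^2}.$$
The two sides match when $\varepsilon\lesssim1/\sqrt{\log k}$. Theorem V.1 shows that the extra factor on the left is necessary, up to the constant in the exponent. It also gives what appears to be the first separation between interactive and noninteractive protocols for learning an unrestricted discrete distribution in total variation.

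Table I summarizes the consequences. There, $\|\mathcal W\|_*=\sup_W\|H(W)\|_*$ is the nuclear-norm parameter of [1], recalled in Section VI.

**Table I.** Sample complexity of learning. The last column holds for all five classes of protocols.

| Constraint | Accuracy | Lower bound of [1], [3] | This paper |
|---|---|---|---|
| Arbitrary | $\varepsilon\le c/\sqrt{\log k}$ | $k^2/(\varepsilon^2\lVert\mathcal W\rVert_*)$ | $\Theta(\Gamma(\mathcal W)/\varepsilon^2)$ |
| Closed under relabeling | $\varepsilon\le\varepsilon_0$ | $k^2/(\varepsilon^2\lVert\mathcal W\rVert_*)$ | $\Theta(k^2/(\varepsilon^2\lVert\mathcal W\rVert_*))$ |
| Threshold queries | $\varepsilon\le c/\sqrt{\log k}$ | $k^2/\varepsilon^2$ | $\Theta(k^3/\varepsilon^2)$ |
| $m$ bits, each flipped with probability $1/4$ | $\varepsilon\le c/\sqrt m$ | $3.2^m/\varepsilon^2$ | $\Theta(5^m/\varepsilon^2)$ |

*The upper bound.* The best channels and the best estimator both depend on the unknown distribution, which seems to call for interaction. Two applications of the minimax theorem give one design and one unbiased estimator that serve all distributions at once. A discrepancy argument then replaces the random design by a fixed list of channels, at the cost of $O(k)$ additional players.

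*The lower bound.* The proofs in [1], [3] perturb pairs of symbols independently and by equal amounts. We use a correlated Gaussian perturbation whose covariance is the inverse Fisher information of the optimal design. Optimality of that design gives a linear inequality obeyed by every allowed channel, and this inequality survives interaction.

The main difficulty is to keep the perturbed vector inside the simplex. Each coordinate has about $1/\varepsilon$ standard deviations of room. We confine the Gaussian with a log-concave barrier, which adds information of order $ke^{-c/\varepsilon^2}$.

*The threshold.* When $\varepsilon\gg1/\sqrt{\log k}$, nonnegativity itself becomes informative. We construct a subspace of dimension $ke^{-O(1/\varepsilon^2)}$ such that every translate meets the simplex in a set covered by $e^{O(1/\varepsilon^2)}$ balls of radius $\varepsilon$. A first round identifies the translate, and a second round aims at the few remaining candidates. A noninteractive protocol must prepare for every direction of the subspace.

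### C. Prior and related work

Optimal rates for learning are known under communication constraints [2], [19] and under local privacy [15], [30]. General lower bounds appear in [1] for noninteractive protocols and in [3], [4] for interactive ones. The paper [3] also shows that interaction can help for *testing*. Interaction is known to help in several structured or supervised problems [5], [12], [20]. Sequential interaction gives at most a constant-factor gain in simple binary testing under general constraints [22].

Barnes, Han, and Özgür [10] combined Fisher information with the van Trees inequality [18] to prove $\ell_2$ lower bounds for blackboard protocols; see [9] for privacy. They bound the trace of the information matrix and use product priors. Lemma III.1 is a matrix form of their decomposition. Kwon, Lie, and Jiang [23] relate inverse Fisher information to $\ell_2$ and $\ell_\infty$ sample complexity in quantum parameter estimation.

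Convex duality yields optimal estimators for a single linear functional [14], [21], [25], including under local privacy [28]. Factorization norms characterize noninteractive private estimation of linear queries [16]. Our upper bound is in this spirit.

Several of our tools have antecedents elsewhere. Lemma IV.5 is the usual first-order condition of optimal experimental design [27]. The rounding lemma draws on Beck and Fiala [11], on the sub-isotropic updates of Bansal and Garg [7], and on the potential method of [8]. Smoothly truncated Gaussian priors are used with the van Trees inequality in quantum tomography [24]. Barrier densities with controlled Fisher information are used in discrepancy theory [6].

### D. Organization

Section II fixes notation, and Section III collects information inequalities for protocols. Section IV proves the main theorem, and Section V proves the separation. Section VI evaluates $\Gamma$ for several families, and Section VII lists open questions. Three technical lemmas are proved in the appendices.

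## II. Notation and preliminaries

Logarithms are natural. The letters $c,C,c_1,C_1,C_2,\varepsilon_0$ denote positive universal constants, which we do not optimize. We write $\mathbf u$ for the uniform distribution, $e_x$ for a standard basis vector, and $|v|$ for the coordinatewise absolute value. Inequalities between vectors are coordinatewise, and $\preceq$ is the semidefinite order.

Post-processing a channel can only decrease $J_W(q)$, because $(a,b)\mapsto a^2/b$ is convex and homogeneous. In particular $J_\mu(q)\preceq\operatorname{diag}(1/q)$. Taking $q=\mathbf u$ gives
$$\Gamma(\mathcal W)\ge k-1 .\tag{1}$$
Directly from the definition,
$$p\ge q/2\quad\Longrightarrow\quad J_\mu(p)\preceq2J_\mu(q).\tag{2}$$

For $J=J_\mu(q)$ we have $Jq=\mathbf 1$. Hence $(v+tq)^\top J(v+tq)=v^\top Jv+t^2$ for $v\in T$. It follows that $S(J)<\infty$ exactly when $J$ is invertible, a condition that does not depend on $q$. In that case
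$$(J^{-1})_{ii}=\sup_{z\ne0}\frac{z_i^2}{z^\top Jz}=\sigma_i(J)^2+q_i^2 .\tag{3}$$

We use the following standard results.

- *Minimax theorem* [17]. Let $\mathcal K\subset\mathbb R^k$ be compact and convex, and let $\mathcal Z$ be convex. If $F:\mathcal K\times\mathcal Z\to\mathbb R$ is continuous and concave in its first argument and convex in its second, then $\inf_{\mathcal Z}\max_{\mathcal K}F=\max_{\mathcal K}\inf_{\mathcal Z}F$.
- *Prékopa's theorem* [26]. Marginals of log-concave functions are log-concave.
- *Gaussian concentration* [29]. An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$. An $m\times d$ standard Gaussian matrix has expected operator norm at most $\sqrt m+\sqrt d$.
- *Sudakov's inequality* [29]. If $g_1,\dots,g_N$ are $\delta$-separated in $\ell_2$ and $a$ is standard Gaussian, then $\mathbb E\max_j\langle a,g_j\rangle\ge c\,\delta\sqrt{\log N}$.

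## III. Fisher information of protocols

Let $\mathbb P_p$ be the law of the transcript of a protocol $\Pi$. For $p>0$, define a form on $T$ by
$$v^\top I_\Pi(p)v=\sum_\tau\frac{(\partial_v\mathbb P_p(\tau))^2}{\mathbb P_p(\tau)} .$$
The sum is over transcripts of positive probability, a set that does not depend on $p$.

**Lemma III.1.** Let $\Pi$ be a fully interactive protocol with $n$ players using $\mathcal W$. For each $p>0$ there is a design $\mu$ with $I_\Pi(p)\preceq nJ_\mu(p)$ on $T$. For a public-coin protocol, $\mu$ can be chosen independently of $p$.

*Proof.* Grouping the symbols on the board by their writer gives $\Pr[\tau\mid x^n]=\prod_jf_j(\tau,x_j)$, with the law of $U$ absorbed into $f_1$. Hence $\mathbb P_p(\tau)=\prod_j\langle f_j(\tau,\cdot),p\rangle$. The score in direction $v$ is $\sum_js_j$, where
$$s_j=\frac{\langle f_j(\tau,\cdot),v\rangle}{\langle f_j(\tau,\cdot),p\rangle}.$$
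For $j\ne l$,
$$\mathbb E[s_js_l]=\sum_{x^n}v_{x_j}v_{x_l}\prod_{i\ne j,l}p_{x_i}\sum_\tau\Pr[\tau\mid x^n]=0,$$
because $v\in T$.

Let $V$ be the channel $X_j\mapsto\tau$ when the other samples are fixed to $x_{-j}$. Then
$$v^\top J_V(p)v=\sum_\tau\frac{\langle f_j(\tau,\cdot),v\rangle^2}{\langle f_j(\tau,\cdot),p\rangle}\prod_{i\ne j}f_i(\tau,x_i).$$
The average of this expression over $x_{-j}\sim p^{n-1}$ is $\mathbb E[s_j^2]$. By Definition I.1, each such $V$ is a post-processing of a design. Take $\mu$ to be the average of these designs over $j$ and $x_{-j}$. For a public-coin protocol, the design of player $j$ is the law of $W_j$, which does not depend on $x_{-j}$. ∎

**Lemma III.2 (Two-point bound).** Let $\varepsilon\le1/6$, let $q>0$, and let $v\in T$ have $\|v\|_1=1$. Suppose $\Pi$ is the protocol of an $(n,\varepsilon)$-estimator and $v^\top I_\Pi(p)v\le\beta$ for all distributions $p\ge q/2$. Then $\beta\ge1/(13\varepsilon^2)$.

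*Proof.* For $|s|\le3\varepsilon$, the vector $p_s=\frac12q+\frac12|v|+sv$ is a distribution with $p_s\ge q/2$. The two endpoints are at distance $3\varepsilon$, so their transcript laws must be at distance at least $5/6$. By Cauchy–Schwarz, that distance is at most
$$\frac12\int_{-3\varepsilon}^{3\varepsilon}\sum_\tau|\partial_s\mathbb P_{p_s}(\tau)|\,ds\le3\varepsilon\sqrt\beta .\qquad∎$$

We also need a version of the van Trees inequality that bounds probabilities.

**Lemma III.3.** Let $Z$ have a compactly supported $C^1$ density $\pi$ on $\mathbb R^d$, with finite information matrix $I_\pi=\int\nabla\pi\nabla\pi^\top/\pi$. Given $Z=z$, let $\tau$ take finitely many values with probabilities $\mathbb P_z(\tau)$ that are positive and $C^1$ near the support of $\pi$. Let $I(z)$ be their Fisher information matrix. For all $b,v\in\mathbb R^d$, all functions $h$, and all $t>0$,
$$\langle b,v\rangle\Pr\big[|\langle b,Z\rangle-h(\tau)|<t\big]\le t\sqrt{v^\top\big(I_\pi+\mathbb E I(Z)\big)v}.$$

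*Proof.* Let $\phi$ truncate a real number to $[-t,t]$. The left side equals
$$\sum_\tau\int\partial_v\big[\phi(\langle b,z\rangle-h(\tau))\big]\,\pi(z)\mathbb P_z(\tau)\,dz .$$
Integration by parts bounds this by $t\,\mathbb E|\partial_v\log\pi(Z)+\partial_v\log\mathbb P_Z(\tau)|$. The second score has mean zero given $Z$, so the two scores are orthogonal. Apply Cauchy–Schwarz. ∎

## IV. Results: The sample complexity of learning under arbitrary constraints

**Theorem IV.1.** There are universal constants $c,\varepsilon_0>0$ such that, for every $k\ge2$, every family $\mathcal W$, and every $\varepsilon\in(0,\varepsilon_0]$,
$$\frac{c\,\Gamma(\mathcal W)}{\varepsilon^2\max\{1,\,ke^{-c/\varepsilon^2}\}^2}\ \le\ n_{\rm full}\ \le\ n_{\rm det}\ \le\ \frac{540\,\Gamma(\mathcal W)}{\varepsilon^2}.$$
The upper bound holds for all $\varepsilon\in(0,1]$.

Before the proof, we record the main consequence.

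**Corollary IV.2.** If $\varepsilon\le c/\sqrt{\log k}$, then for every $\mathcal W$ all five sample complexities are $\Theta(\Gamma(\mathcal W)/\varepsilon^2)$.

*Remark.* The theorem also says something for every $n$. In each class of protocols, the best accuracy attainable with $n$ players lies between $c\min\{\sqrt{\Gamma/n},1/\sqrt{\log k}\}$ and $\min\{C\sqrt{\Gamma/n},1\}$. It is therefore always determined up to a factor $O(\sqrt{\log k})$, and up to a constant once $n\ge\Gamma\log k$.

### A. The upper bound

Assume $\Gamma=\Gamma(\mathcal W)<\infty$. For a positive $w\in\Delta_k$, put $\|z\|_w^2=\sum_iz_i^2/w_i$. By Cauchy–Schwarz, $\|z\|_1\le\|z\|_w$, and $\inf_w\|z\|_w=\|z\|_1$.

Given a design $\mu$, call a function $g(W,y)\in\mathbb R^k$ *unbiased* if $\mathbb E[g(W,Y)\mid X=x]=e_x$ for every $x$.

**Lemma IV.3.** There are a design $\mu$, a positive $w\in\Delta_k$, and an unbiased $g$ such that
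$$\mathbb E\big[\|g(W,Y)\|_w^2\mid X=x\big]\le10\,\Gamma\qquad\text{for every }x.$$

*Proof.* Suppose $J=J_\mu(q)$ is invertible, and write $\mathbb E_q$ for expectation when $X\sim q$. The function $g=J^{-1}W^y/\langle W^y,q\rangle$ is unbiased and satisfies $\mathbb E_q[gg^\top]=J^{-1}$. Conversely, for any unbiased $g$ and any $z\in\mathbb R^k$,
$$z_i=\mathbb E_q\Big[g_i\,\frac{\langle W^Y,z\rangle}{\langle W^Y,q\rangle}\Big]\le\sqrt{\mathbb E_q[g_i^2]}\,\sqrt{z^\top Jz}.$$
Therefore
$$(J_\mu(q)^{-1})_{ii}=\min_{g\text{ unbiased}}\mathbb E_q[g_i^2],\tag{4}$$
and one $g$ attains the minimum for all $i$.

Let $\mathcal K=\{q\in\Delta_k:q\ge\mathbf u/2\}$. For designs with invertible information, define
$$F(q;\mu,w)=\sum_i\frac{(J_\mu(q)^{-1})_{ii}}{w_i}=\min_{g\text{ unbiased}}\mathbb E_q\|g\|_w^2 .$$
The first expression shows that $F$ is continuous in $q$, and the second that it is concave in $q$.

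The function $F$ is also jointly convex in $(\mu,w)$. Indeed, $1/(J^{-1})_{ii}=\min\{z^\top Jz:z_i=1\}$ is concave in $J$, and $(a,b)\mapsto1/(ab)$ is convex and decreasing on the positive quadrant.

By (3) and (1), for every $q\in\mathcal K$,
$$\inf_{\mu,w}F=\inf_\mu\Big(\sum_i\sqrt{(J_\mu(q)^{-1})_{ii}}\Big)^2\le(\sqrt\Gamma+1)^2\le4\Gamma .$$
The minimax theorem gives a single pair $(\mu,w)$ with $\max_{\mathcal K}F<5\Gamma$.

Fix this pair. The function $\mathbb E_q\|g\|_w^2$ is linear in $q$ and convex in $g$. A second application of the minimax theorem gives one unbiased $g$ with $\mathbb E_q\|g\|_w^2\le5\Gamma$ on all of $\mathcal K$. Take $q=(e_x+\mathbf u)/2$. ∎

Averaging $g$ over the players already gives a public-coin estimator. The next lemma, proved in Appendix A, removes the coins.

**Lemma IV.4 (Rounding).** For $j\in[N]$ and $x\in[k]$, let $v_{jx}$ be vectors in a Euclidean space, and let $a_{jx}>0$ satisfy $a_{jx}\ge\|v_{jx}\|^2$. Let $\lambda^0\in[0,1]^N$ and $L>0$ satisfy $\sum_j\lambda_j^0a_{jx}\le L$ for all $x$. Then there is $\lambda\in[0,1]^N$, with at most $4k+2$ coordinates outside $\{0,1\}$, such that $\sum_j\lambda_j=\sum_j\lambda_j^0$ and, for every $x$,
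$$\sum_j\lambda_ja_{jx}\le L,\qquad\Big\|\sum_j(\lambda_j-\lambda_j^0)v_{jx}\Big\|^2\le3L .$$

*Proof of the upper bound in Theorem IV.1.* Take $\mu,w,g$ from Lemma IV.3, and let $m=\lfloor528\,\Gamma/\varepsilon^2\rfloor+1$. List each channel in the support of $\mu$ exactly $m$ times, as $W_1,\dots,W_N$. Set $\lambda_j^0=\mu(W_j)$ and
$$v_{jx}=\mathbb E[g(W_j,Y_j)\mid X_j=x],\qquad a_{jx}=1+\mathbb E[\|g(W_j,Y_j)\|_w^2\mid X_j=x],$$
where $Y_j$ is the output of $W_j$ on input $X_j$. Then $\sum_j\lambda_j^0=m$ and $\sum_j\lambda_j^0v_{jx}=me_x$. Lemma IV.4 applies in the norm $\|\cdot\|_w$ with $L=11\Gamma m$.

Assign one player to each $j$ with $\lambda_j>0$. By (1), the number of players is at most $m+4k+2\le540\,\Gamma/\varepsilon^2$. The referee computes
$$\tilde p=\frac1m\sum_j\lambda_j\,g(W_j,Y_j).$$
Its bias is
$$\frac1m\sum_xp_x\sum_j(\lambda_j-\lambda_j^0)v_{jx},$$
which has squared norm at most $3L/m^2$. By independence, its variance in the same norm is at most
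$$\frac1{m^2}\sum_xp_x\sum_j\lambda_j^2a_{jx}\le \frac L{m^2}.$$
Hence $\mathbb E\|\tilde p-p\|_1^2\le44\,\Gamma/m$.

Let $\hat p$ be a distribution closest to $\tilde p$ in $\ell_1$. Then $d_{\rm TV}(\hat p,p)\le\|\tilde p-p\|_1$, and Markov's inequality completes the proof. ∎

### B. The lower bound

Fix $q>0$ and let $S_q=\inf_\mu S(J_\mu(q))$. We prove the bound with $S_q^2$ in place of $\Gamma$. Taking the supremum over $q$ then gives the theorem.

Suppose first that $S_q=\infty$. Choose a design whose information has the smallest kernel in $T$. This kernel is nonzero. It lies in the kernel of every $J_W(q)$, since otherwise mixing in $W$ would shrink it. By (2) and Lemmas III.1 and III.2, no estimator exists.

Now suppose $S_q<\infty$. Let $\mathcal J$ be the closure of the set of forms $J_\mu(q)$ restricted to $T$. It is compact and convex. The function $S$ is lower semicontinuous, because $\sigma_i(J)^2=\sup_{v\in T}(2v_i-v^\top Jv)$. It is finite and continuous on positive definite forms, and infinite on the others. So its minimum over $\mathcal J$ equals $S_q$ and is attained at a positive definite form $J^*$.

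Choose a $k\times(k-1)$ matrix $B$ with range $T$ and $B^\top J^*B=\mathrm{Id}$. Its $i$th row has Euclidean norm $\sigma_i(J^*)$. Write this row as $S_qw_ib_i^\top$, where $b_i$ is a unit vector and $w\in\Delta_k$ is positive. Define
$$Q=\sum_iw_ib_ib_i^\top,\qquad\Theta=B/S_q .$$
The matrix $Q$ is positive definite with trace $1$, and $(\Theta z)_i=w_i\langle b_i,z\rangle$.

**Lemma IV.5.** For every $J\in\mathcal J$, the matrix $A=B^\top JB$ satisfies $\operatorname{tr}(AQ)\le1$.

*Proof.* For small $t\ge0$,
$$S\big((1-t)J^*+tJ\big)=S_q\sum_iw_i\sqrt{b_i^\top\big(\mathrm{Id}+t(A-\mathrm{Id})\big)^{-1}b_i}.$$
The derivative at $t=0$ is $\frac12S_q(1-\operatorname{tr}(AQ))$. It is nonnegative because $J^*$ is a minimizer. ∎

The next lemma, proved in Appendix B, provides the prior.

**Lemma IV.6 (Confined Gaussian).** Let $b_1,\dots,b_k$ be unit vectors spanning $\mathbb R^d$, and let $M_1,\dots,M_k\ge2$. There is a $C^2$ probability density $\pi$ on $\mathbb R^d$, supported in $\{z:|\langle b_i,z\rangle|\le M_i\text{ for all }i\}$, with
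$$I_\pi\preceq\mathrm{Id}+C_1\sum_ie^{-M_i^2/8}\,b_ib_i^\top .$$

Set
$$\delta=200\varepsilon,\qquad M=\frac1{4\delta},\qquad D=\frac k2e^{-M^2/16}=\frac k2e^{-c_1/\varepsilon^2}.$$
Choose $\varepsilon_0$ so small that $M\ge2$ and $C_1e^{-M^2/16}\le1/2$. Let $P$ be the orthogonal projection onto the eigenvectors of $Q$ with eigenvalue at most $1/D$. The following proposition completes the proof of Theorem IV.1.

**Proposition IV.7.** Suppose a fully interactive $(n,\varepsilon)$-estimator using $\mathcal W$ exists.

- (a) If $\operatorname{tr}(PQ)\ge1/2$, then $n\ge cS_q^2/\varepsilon^2$.
- (b) If $\operatorname{tr}(PQ)<1/2$, then $n\ge cS_q^2/(\varepsilon^2D^2)$.

*Proof of (a).* Suppose that $n\le S_q^2/(2\delta^2)$. We show that the estimator fails.

Draw $Z$ from the density of Lemma IV.6 with $M_i=M\big(1+\frac1{kw_i}\big)$. Let the unknown distribution be $p_Z$, where
$$p_z=\tfrac12q+\tfrac14w+\tfrac14\mathbf u+\delta\,\Theta z .$$
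On the support of $\pi$ we have $|\delta(\Theta z)_i|\le\frac14(w_i+1/k)$. Thus $p_z$ is a distribution and $p_z\ge q/2$.

We first bound the information in the prior. Since $M\ge2$, we have $M_i^2/8\ge M^2/8+1/(kw_i)$. The inequality $e^{-1/s}\le s$ then gives $e^{-M_i^2/8}\le kw_ie^{-M^2/8}$. Hence
$$I_\pi\preceq\mathrm{Id}+DQ .\tag{5}$$

Next, let $I(z)=\delta^2\Theta^\top I_\Pi(p_z)\Theta$ be the information in the transcript about $z$. By Lemma III.1 and (2), for each $z$ there is $J\in\mathcal J$ with
$$I(z)\preceq\frac{2n\delta^2}{S_q^2}B^\top JB\preceq B^\top JB .$$
Lemma IV.5 now gives
$$\operatorname{tr}(I(z)Q)\le1 .\tag{6}$$

Put $\mathcal I=I_\pi+\mathbb EI(Z)$. The matrices $P$ and $Q$ commute, so $PQP\preceq Q$. By (5), (6), and the definition of $P$,
$$\sum_iw_i(Pb_i)^\top\mathcal I\,(Pb_i)=\operatorname{tr}(\mathcal I\,PQP)\le\operatorname{tr}(PQ)+D\operatorname{tr}(PQ^2)+1\le3 .\tag{7}$$

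Define the normalized errors $E_i=(p_Z(i)-\hat p(i))/(\delta w_i)$. Each has the form $\langle b_i,Z\rangle-h_i(\tau)$. Let $\alpha_i=\langle b_i,Pb_i\rangle\in[0,1]$, so that $\sum_iw_i\alpha_i=\operatorname{tr}(PQ)\ge1/2$.

Apply Lemma III.3 with $b=b_i$, $v=Pb_i$, and $t=1/16$. Averaging with weights $w_i$, and using Jensen's inequality and (7), we get
$$\mathbb E\sum_iw_i\alpha_i\mathbb 1\{|E_i|<1/16\}\le\frac{\sqrt3}{16}<\frac18 .$$
With probability at least $1/2$, the sum inside the expectation is below $1/4$. On that event,
$$d_{\rm TV}(\hat p,p_Z)=\frac\delta2\sum_iw_i|E_i|\ge\frac\delta2\cdot\frac1{16}\cdot\frac14>\varepsilon .$$
This contradicts the guarantee of the estimator.

*Proof of (b).* Let $P'=\mathrm{Id}-P$. On its range the eigenvalues of $Q$ exceed $1/D$. Since $\operatorname{tr}Q=1$, that range has dimension less than $D$. For a Gaussian vector $\xi$ with covariance $P'$, we therefore have $\mathbb E[\xi^\top Q^{-1}\xi]\le D^2$. On the other hand,
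$$\mathbb E\|\Theta\xi\|_1=\sqrt{2/\pi}\sum_iw_i\|P'b_i\|_2\ge\sqrt{2/\pi}\,\operatorname{tr}(P'Q)>\frac13 .$$
So some realization satisfies $\sqrt{\xi^\top Q^{-1}\xi}<3D\|\Theta\xi\|_1$. Fix it, and let $v=\Theta\xi/\|\Theta\xi\|_1$.

Lemma IV.5 implies $B^\top JB\preceq Q^{-1}$ for all $J\in\mathcal J$. Hence $v^\top Jv\le9D^2/S_q^2$ for all $J\in\mathcal J$. By Lemma III.1 and (2), Lemma III.2 applies with $\beta=18nD^2/S_q^2$, and the bound follows. ∎

## V. Interaction helps above the threshold

We now show that the restriction on $\varepsilon$ in Corollary IV.2 cannot be removed.

**Theorem V.1.** There are universal constants $C,\varepsilon_0$ such that the following holds. Let $\varepsilon\le\varepsilon_0$, $K=e^{C/\varepsilon^2}$, $k\ge K$, and $\rho=k^{-2}$. There is a family $\mathcal W$, consisting of the $\rho$-LDP channels and one further channel, for which
$$n_{\rm seq}\le\frac K{\rho^2},\qquad\frac k{K\rho^2}\le n_{\rm pub}\le\frac{Kk}{\rho^2},\qquad\Gamma(\mathcal W)\ge\frac{k^2}{K\rho^2}.$$
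The interactive protocol has two rounds.

For this family, $\Gamma/\varepsilon^2$ exceeds $n_{\rm seq}$ by a factor of at least $(k/K)^2$. The lower bound of Theorem IV.1 is thus optimal up to the constant in its exponent. Combining the two theorems gives the following.

**Corollary V.2 (Threshold for interaction).** Let $\Lambda(k,\varepsilon)$ be the supremum of $n_{\rm pub}/n_{\rm full}$ over all families with $\Gamma<\infty$. For $\varepsilon\le\varepsilon_0$,
$$ke^{-C/\varepsilon^2}\le\Lambda(k,\varepsilon)\le C\max\{1,ke^{-c/\varepsilon^2}\}^2 .$$
In particular, $\Lambda=O(1)$ when $\varepsilon\le c/\sqrt{\log k}$. For every $\gamma>0$, we have $\Lambda\ge k^{1-\gamma}$ once $\varepsilon\ge\sqrt{C/(\gamma\log k)}$. For fixed $\varepsilon$, we have $\Lambda=\Omega(k)$.

The construction rests on the next lemma, proved in Appendix C.

**Lemma V.3.** Let $\varepsilon\le\varepsilon_0$, $N=\lceil e^{C_2/\varepsilon^2}\rceil$, and $k\ge6N^2$. There are an integer $d\ge k/(6N^2)$ and a $k\times d$ matrix $G$ with range $V\subseteq T$ such that:

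1. $\frac12\|g\|_2\le\|Gg\|_1\le2\|g\|_2$ for all $g$, and $\|G\|_{\rm op}^2\le6/k$.
2. Suppose $\mathcal C\subseteq\Delta_k$, and the difference of any two of its elements is within $\ell_1$ distance $1/N$ of $V$. Then every subset of $\mathcal C$ that is $\varepsilon/4$-separated in $\ell_1$ has fewer than $N$ elements.

*Proof of Theorem V.1.* Let $R$ be the orthogonal projection onto $V^\perp$. Its entries lie in $[-1,1]$. The additional channel outputs a pair $(i,\zeta)\in[k]\times\{\pm1\}$ with probability
$$W_\star(i,\zeta\mid x)=\frac{1+\zeta R_{ix}}{2k}.$$
All its rows are orthogonal to $V$. We take $C$ large enough that $K$ absorbs the powers of $N$ and $1/\varepsilon$ below.

*The interactive protocol.* In the first round, $n_1=100N^2k^3\le100N^2/\rho^2$ players use $W_\star$. The vector $k\zeta e_i$ has mean $Rp$ and Euclidean norm $k$. The average $\hat r$ of these vectors therefore satisfies $\mathbb E\|\hat r-Rp\|_1^2\le k^3/n_1$. With probability at least $24/25$, the distribution $p$ belongs to
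$$\mathcal C=\{p'\in\Delta_k:\|Rp'-\hat r\|_1\le1/(2N)\}.$$
Lemma V.3 applies to $\mathcal C$. A maximal $\varepsilon/4$-separated subset gives fewer than $N$ candidates $p_1,p_2,\dots$ that cover $\mathcal C$ within $\varepsilon/4$ in $\ell_1$.

The second round is minimum distance selection [13]. For each pair of candidates, take $f\in\{\pm1\}^k$ with $\langle f,p_j-p_l\rangle=\|p_j-p_l\|_1$. A player assigned to $f$ sends a sign $\zeta$ with conditional mean $\kappa f_x$, where $\kappa=\tanh(\rho/2)\ge\rho/3$. This channel is $\rho$-LDP, and $\zeta/\kappa$ estimates $\langle f,p\rangle$ without bias and with variance at most $\kappa^{-2}$.

Assign $\lceil400N^2/(\kappa\varepsilon)^2\rceil$ players to each pair. By Chebyshev's inequality, with probability at least $24/25$ all the estimates $\hat f$ have error at most $\varepsilon/4$. Output the candidate that minimizes the score $\max_f|\langle f,p_j\rangle-\hat f|$.

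A candidate within $\varepsilon/4$ of $p$ has score at most $\varepsilon/2$. So does the output, and the two are then within $\varepsilon$ of each other in $\ell_1$. The output is thus within $5\varepsilon/4$ of $p$ in $\ell_1$, except with probability $2/25<1/12$. The total number of players is $O(N^4/(\rho\varepsilon)^2)\le K/\rho^2$.

*A public-coin protocol.* Keep the first group of players, and enlarge the second by a factor $k$. Each player of the second group receives her own public uniform vector $s\in\{\pm1\}^k$ and sends a sign $\zeta$ with conditional mean $\kappa s_x$. For any $f\in\{\pm1\}^k$ computed from the first group, $\zeta\langle s,f\rangle/\kappa$ has mean $\langle f,p\rangle$ and second moment $k/\kappa^2$. The same analysis gives $n_{\rm pub}\le Kk/\rho^2$.

*The public-coin lower bound.* A row of a $\rho$-LDP channel can be written as $W^y=\langle W^y,\mathbf u\rangle(\mathbf 1+\xi_y)$ with $\|\xi_y\|_\infty\le2\rho$. Since $G^\top\mathbf 1=0$,
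$$\operatorname{tr}\big(G^\top J_W(\mathbf u)G\big)=\sum_y\langle W^y,\mathbf u\rangle\|G^\top\xi_y\|_2^2\le24\rho^2 .$$
For $W_\star$ this trace is zero. Hence every design satisfies
$$\operatorname{tr}\big(G^\top J_\mu(\mathbf u)G\big)\le24\rho^2 .\tag{8}$$

Consider a public-coin estimator, and let $\mu$ be its design from Lemma III.1, which does not depend on $p$. By (8), some column of $G$, rescaled to a vector $v$ with $\|v\|_1=1$, satisfies $v^\top J_\mu(\mathbf u)v\le96\rho^2/d$. By (2), Lemma III.2 applies with $q=\mathbf u$ and $\beta=192n\rho^2/d$. So $n\ge cd/(\rho\varepsilon)^2\ge k/(K\rho^2)$.

*The bound on $\Gamma$.* Fix any design. By (8), the eigenvectors of $G^\top J_\mu(\mathbf u)G$ with eigenvalue at most $48\rho^2/d$ span a space of dimension at least $d/2$. Let $P$ project onto this space, and let $G_i$ be the $i$th row of $G$. Testing the definition of $\sigma_i$ on vectors $Gg$ with $g$ in this space gives
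$$\sigma_i(J_\mu(\mathbf u))\ge\frac{\sqrt{d/48}}{\rho}\,\|PG_i\|_2 .$$
For a Gaussian vector $\xi$ with covariance $P$,
$$\sum_i\|PG_i\|_2\ge\mathbb E\|G\xi\|_1\ge\tfrac12\mathbb E\|\xi\|_2\ge c\sqrt d .$$
Hence $\Gamma\ge cd^2/\rho^2\ge k^2/(K\rho^2)$. ∎

## VI. Examples and applications

Two convexity properties simplify the evaluation of $\Gamma$. By (3) and (4), $\sigma_i(J_\mu(q))^2=\min_g\mathbb E_q[g_i^2]-q_i^2$, so $S(J_\mu(q))$ and $S_q$ are concave in $q$. Also, $\sigma_i(J)^{-2}=\inf\{v^\top Jv:v\in T,\ v_i=1\}$ is concave in $J$, so $S$ is convex in $J$.

Suppose $\mathcal W$ is invariant under a transitive group of permutations of $[k]$, up to renaming outputs. Averaging over the group shows that the worst $q$ is uniform and that we may restrict to invariant designs. For these, all the $\sigma_i$ are equal. The trace of the inverse is also convex and invariant, so
$$\Gamma(\mathcal W)=\inf_\mu\ k\operatorname{tr}\big((J_\mu(\mathbf u)|_T)^{-1}\big).\tag{9}$$

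### A. Constraints closed under relabeling

Let
$$\chi(W)=\sum_y\frac{\sum_xW(y\mid x)^2}{\sum_xW(y\mid x)}-1$$
be the chi-square information of $W$ under a uniform input, and let $\chi^*=\sup_{W\in\mathcal W}\chi(W)$.

For even $k$, the matrix of [1] is $H(W)_{ij}=\frac1kd_i^\top J_W(\mathbf u)d_j$, where $d_i=e_{2i-1}-e_{2i}$. The lower bound of [1], [3] is $\Omega(k^2/(\varepsilon^2\|\mathcal W\|_*))$.

**Theorem VI.1.** Suppose $\mathcal W$ is closed under all permutations of the input alphabet. Then $\Gamma(\mathcal W)=(k-1)^2/\chi^*$, and all five sample complexities are $\Theta(k^2/(\varepsilon^2\chi^*))$ for every $\varepsilon\le\varepsilon_0$. For even $k$, we also have $\chi^*\le\|\mathcal W\|_*\le2\chi^*$.

*Proof.* A direct computation gives $\operatorname{tr}(J_W(\mathbf u)|_T)=k\chi(W)$. Averaging over permutations turns this form into $\frac{k\chi(W)}{k-1}\mathrm{Id}$, so (9) gives the value of $\Gamma$.

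Assume $\chi^*>0$, since otherwise all the complexities are infinite. In Section IV-B take $q=\mathbf u$, and take $J^*$ to be a multiple of the identity. Then $Q=\mathrm{Id}/(k-1)$. Since $D\le k/2\le k-1$, we have $P=\mathrm{Id}$. Proposition IV.7(a) therefore applies for every $\varepsilon\le\varepsilon_0$.

Finally, the $d_i$ are orthogonal with squared norm $2$, so $\operatorname{tr}H(W)\le2\chi(W)$. The average of $\operatorname{tr}H(W)$ over relabelings is $\frac k{k-1}\chi(W)$. Since $H(W)$ is positive semidefinite, its trace is its nuclear norm. ∎

The learning bound of [1] is thus tight for every constraint that does not depend on the names of the symbols, and a deterministic protocol attains it. This covers communication limits, privacy at every level, the two imposed together, and arbitrary encoding into a fixed noisy channel. For $\ell$-bit messages, $\chi^*=\min\{2^\ell,k\}-1$, which recovers the known rate.

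### B. Restricted measurements

*A fixed noisy channel.* Let $\mathcal W$ consist of one step of a symmetric random walk on a finite group of order $k$, with eigenvalues $1,\lambda_2,\dots,\lambda_k$. Then $J_W(\mathbf u)=kW^\top W$, and (9) gives
$$\Gamma=\sum_{j\ge2}\lambda_j^{-2}.$$
For example, let $k=2^m$, and flip each bit of the sample independently with probability $1/4$. Then $\Gamma=5^m-1$. In lexicographic order $\|H(W)\|_*=\frac12(5/4)^{m-1}$, so the earlier bound is of order $3.2^m/\varepsilon^2$.

*Threshold queries.* Let $\mathcal W$ consist of the maps $x\mapsto\mathbb 1\{x\le t\}$ for $1\le t<k$, and let $F_t=\sum_{x\le t}q_x$. For $v\in T$,
$$v^\top J_\mu(q)v=\sum_t\frac{(\sum_{x\le t}v_x)^2}{s_t^2},\qquad s_t^2=\frac{F_t(1-F_t)}{\mu_t}.$$
Hence $\sigma_i^2=s_{i-1}^2+s_i^2$ with $s_0=s_k=0$, and $\sum_ts_t\le S\le2\sum_ts_t$. By Hölder's inequality,
$$\min_\mu\sum_ts_t=\Big(\sum_t\big(F_t(1-F_t)\big)^{1/3}\Big)^{3/2}.$$
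This is at most $k^{3/2}$, and it is of that order at $q=\mathbf u$. So $\Gamma=\Theta(k^3)$. Here $\|\mathcal W\|_*=\Theta(1)$, and the earlier bound is smaller than the truth by a factor $k$.

## VII. Future directions

Above the threshold $1/\sqrt{\log k}$, we have no formula for a general family, and Theorem V.1 shows that $\Gamma$ is not the answer even for noninteractive protocols. A characterization in that range must account for the geometry of sections of the simplex.

Two more specific questions remain at constant accuracy. The largest gain from interaction lies between $\Omega(k)$ and $O(k^2)$, and we do not know its order. We also do not know whether shared randomness alone can help there.

## Appendix A. Proof of Lemma IV.4

Consider the polytope of all $\lambda\in[0,1]^N$ that satisfy the $k+1$ equations
$$\sum_j\lambda_j=\sum_j\lambda_j^0,\qquad\sum_j\lambda_ja_{jx}=\sum_j\lambda_j^0a_{jx}\quad(x\in[k]).$$
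On it, define
$$\Phi_x(\lambda)=\Big\|\sum_j(\lambda_j-\lambda_j^0)v_{jx}\Big\|^2+2\sum_j\lambda_j(1-\lambda_j)a_{jx}.$$
Let $\beta=(\log k)/L$, and let $\lambda$ minimize $\Psi=\sum_xe^{\beta\Phi_x}$ over the polytope.

Since $\Phi_x(\lambda^0)\le2L$, we have $\Psi(\lambda)\le ke^{2\beta L}=e^{3\beta L}$. Thus $\Phi_x(\lambda)\le3L$ for every $x$, which gives the norm bound.

It remains to bound the size of $F=\{j:0<\lambda_j<1\}$. Consider the vectors $h$ supported on $F$ that preserve the $k+1$ equations and are orthogonal to all $k$ gradients $\nabla\Phi_x(\lambda)$. They form a space of dimension at least $|F|-2k-1$.

For such $h$, the point $\lambda+sh$ is feasible for all small $|s|$. The second derivative of $\Psi$ along $h$ is therefore nonnegative. With $\omega_x=e^{\beta\Phi_x(\lambda)}$, this says
$$\sum_x\omega_x\Big\|\sum_{j\in F}h_jv_{jx}\Big\|^2\ \ge\ 2\sum_{j\in F}h_j^2\sum_x\omega_xa_{jx}.$$
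Write this as $h^\top Ah\ge2h^\top Eh$. Here $A$ is positive semidefinite, $E$ is diagonal and positive definite, and $A_{jj}\le E_{jj}$.

The positive semidefinite matrix $E^{-1/2}AE^{-1/2}$ has trace at most $|F|$. By the Courant–Fischer theorem, at least $|F|-2k-1$ of its eigenvalues are at least $2$. Hence $2(|F|-2k-1)\le|F|$, that is, $|F|\le4k+2$. ∎

## Appendix B. Proof of Lemma IV.6

Let $\psi(s)=\max\{s,0\}^3/(1-s)$ for $s<1$, and $\psi(s)=\infty$ for $s\ge1$. Put $\psi_i(t)=\psi(|t|-M_i+1)$. The function $\psi_i$ is even and convex, vanishes for $|t|\le M_i-1$, and is infinite for $|t|\ge M_i$. Define
$$\pi\propto e^{-\Phi},\qquad\Phi(z)=\tfrac12\|z\|_2^2+\sum_i\psi_i(\langle b_i,z\rangle).$$
This density is $C^2$ and has the required support, which is compact because the $b_i$ span $\mathbb R^d$.

Where $\pi>0$, we have $\nabla^2\pi=\pi(\nabla\Phi\nabla\Phi^\top-\nabla^2\Phi)$, and both terms are bounded. Since $\int\nabla^2\pi=0$,
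$$I_\pi=\mathbb E\,\nabla^2\Phi(Z)=\mathrm{Id}+\sum_i\mathbb E\big[\psi_i''(\langle b_i,Z\rangle)\big]\,b_ib_i^\top .$$

The density of $\langle b_i,Z\rangle$ is proportional to $e^{-t^2/2-\psi_i(t)}h(t)$, where
$$h(t)=\int_{b_i^\perp}\exp\Big(-\tfrac12\|z'\|_2^2-\sum_{j\ne i}\psi_j(\langle b_j,tb_i+z'\rangle)\Big)dz' .$$
The function $h$ is even, and it is log-concave by Prékopa's theorem. It is therefore nonincreasing in $|t|$. Also $h(1)>0$, because $|\langle b_j,b_i\rangle|\le1<M_j$.

Since $\psi_i$ vanishes on $[-1,1]$, the normalizing constant is at least $h(1)\int_{-1}^1e^{-t^2/2}dt\ge h(1)$. The function $\psi_i''$ vanishes unless $|t|\ge M_i-1\ge\max\{1,M_i/2\}$. For such $t$ we have $h(t)\le h(1)$ and $e^{-t^2/2}\le e^{-M_i^2/8}$. Hence
$$\mathbb E\big[\psi_i''(\langle b_i,Z\rangle)\big]\le2e^{-M_i^2/8}\int_0^1\psi''(s)e^{-\psi(s)}ds=C_1e^{-M_i^2/8}.\qquad∎$$

## Appendix C. Proof of Lemma V.3

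Let $m=\lfloor k/2\rfloor$ and $d=\lfloor m/N^2\rfloor\ge k/(6N^2)$. Let $A$ be an $m\times d$ standard Gaussian matrix with rows $a_1,\dots,a_m$, and let $a$ be an independent standard Gaussian vector in $\mathbb R^d$.

We claim that, with positive probability, $\|A\|_{\rm op}\le2\sqrt m$ and
$$\frac1m\sum_{i=1}^m\max_j|\langle a_i,g_j\rangle|\ \ge\ \mathbb E\max_j|\langle a,g_j\rangle|-\frac14\tag{10}$$
for all $g_1,\dots,g_N$ in the Euclidean unit ball.

Since $d\le m/4$, the norm bound fails with probability at most $e^{-m/8}$. For a fixed tuple, the left side of (10) is an $m^{-1/2}$-Lipschitz function of $A$. It falls more than $1/8$ below its mean with probability at most $e^{-m/128}$.

Take a net of the unit ball with mesh $1/(24N)$ and at most $(72N)^d$ points. The number of $N$-tuples from the net is at most $(72N)^{dN}\le e^{m/256}$, because $N$ is large. So with positive probability the norm bound holds, and (10) holds on the net with $1/8$ in place of $1/4$.

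On this event, $\frac1m\|Ag\|_1\le2\|g\|_2$ for all $g$. Moving a tuple to the net changes the left side of (10) by at most $2/24$, and the expectation by at most $1/24$. This proves the claim.

Fix such an $A$. Let $G$ have rows $a_i/(2m)$ and $-a_i/(2m)$ for $i\in[m]$, with one additional zero row if $k$ is odd. Its range lies in $T$.

*Property 1.* We have $\|Gg\|_1=\frac1m\|Ag\|_1\le2\|g\|_2$ and $\|G\|_{\rm op}^2\le2/m\le6/k$. Applying (10) with all $g_j$ equal gives $\|Gg\|_1\ge(\sqrt{2/\pi}-\frac14)\|g\|_2\ge\frac12\|g\|_2$.

*Property 2.* Suppose $p_1,\dots,p_N\in\mathcal C$ are $\varepsilon/4$-separated. Write
$$p_j=p_1+Gg_j+r_j,\qquad\|r_j\|_1\le1/N,$$
with $g_1=0$ and $r_1=0$. By Property 1, $\|g_j\|_2\le6$. For $j\ne l$, the same property gives
$$\|g_j-g_l\|_2\ge\tfrac12(\varepsilon/4-2/N)\ge\varepsilon/16 .$$

Since $p_j\ge0$, we have $-(Gg_j)_x\le p_1(x)+\sum_l|r_l(x)|$ for every $j$ and $x$. Take the maximum over $j$ and sum over $x$. The rows of $G$ come in opposite pairs and $g_1=0$, so
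$$\frac1{2m}\sum_i\max_j|\langle a_i,g_j\rangle|\le\sum_x\max_j\,(-Gg_j)_x\le2 .$$
Applying (10) to the vectors $g_j/6$ gives $\mathbb E\max_j|\langle a,g_j\rangle|\le4+\frac32<6$.

By Sudakov's inequality, the same expectation is at least $c\varepsilon\sqrt{\log N}/16\ge c\sqrt{C_2}/16$. This is a contradiction when $C_2$ is large enough. ∎

## References

[1] J. Acharya, C. L. Canonne, and H. Tyagi, "Inference under information constraints I: Lower bounds from chi-square contraction," *IEEE Trans. Inf. Theory*, 2020. arXiv:1812.11476.

[2] J. Acharya, C. L. Canonne, and H. Tyagi, "Inference under information constraints II: Communication constraints and shared randomness," *IEEE Trans. Inf. Theory*, 2020.

[3] J. Acharya, C. L. Canonne, Y. Liu, Z. Sun, and H. Tyagi, "Interactive inference under information constraints," *IEEE Trans. Inf. Theory*, 2022. arXiv:2007.10976.

[4] J. Acharya, C. L. Canonne, Z. Sun, and H. Tyagi, "Unified lower bounds for interactive high-dimensional estimation under information constraints," *NeurIPS*, 2023. arXiv:2010.06562.

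[5] J. Acharya, C. L. Canonne, Z. Sun, and H. Tyagi, "The role of interactivity in structured estimation," *COLT*, 2022. arXiv:2203.06870.

[6] E. Akbas and S. Sra, "Boolean small-ball inequalities for discrepancy theory," arXiv:2609.20785, 2026.

[7] N. Bansal and S. Garg, "Algorithmic discrepancy beyond partial coloring," *STOC*, 2017.

[8] N. Bansal, A. Laddha, and S. Vempala, "A unified approach to discrepancy minimization," *APPROX/RANDOM*, 2022.

[9] L. P. Barnes, W.-N. Chen, and A. Özgür, "Fisher information under local differential privacy," *IEEE J. Sel. Areas Inf. Theory*, 2020.

[10] L. P. Barnes, Y. Han, and A. Özgür, "Lower bounds for learning distributions under communication constraints via Fisher information," *J. Mach. Learn. Res.*, 2020. arXiv:1902.02890.

[11] J. Beck and T. Fiala, "'Integer-making' theorems," *Discrete Appl. Math.*, 1981.

[12] Y. Dagan and V. Feldman, "Interaction is necessary for distributed learning with privacy or communication constraints," *STOC*, 2020.

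[13] L. Devroye and G. Lugosi, *Combinatorial Methods in Density Estimation*. Springer, 2001.

[14] D. L. Donoho and R. C. Liu, "Geometrizing rates of convergence, III," *Ann. Statist.*, 1991.

[15] J. C. Duchi, M. I. Jordan, and M. J. Wainwright, "Local privacy and statistical minimax rates," *FOCS*, 2013.

[16] A. Edmonds, A. Nikolov, and J. Ullman, "The power of factorization mechanisms in local and central differential privacy," *STOC*, 2020.

[17] K. Fan, "Minimax theorems," *Proc. Natl. Acad. Sci. USA*, 1953.

[18] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: A Bayesian Cramér–Rao bound," *Bernoulli*, 1995.

[19] Y. Han, P. Mukherjee, A. Özgür, and T. Weissman, "Distributed statistical estimation of high-dimensional and nonparametric distributions," *ISIT*, 2018.

[20] M. Joseph, J. Mao, and A. Roth, "Exponential separations in local differential privacy," *SODA*, 2020.

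[21] A. Juditsky and A. Nemirovski, *Statistical Inference via Convex Optimization*. Princeton University Press, 2020.

[22] H. Kazemi, A. Pensia, and V. Jog, "The sample complexity of distributed simple binary hypothesis testing under information constraints," arXiv:2506.13686, 2025.

[23] H. Kwon, S. H. Lie, and L. Jiang, "Universal sample complexity bounds in quantum learning theory via Fisher information matrix," arXiv:2602.21510, 2026.

[24] A. Nayak and X. Zhou, "Optimal low-rank quantum state tomography with bounded-sample joint measurements," arXiv:2609.10514, 2026.

[25] Y. Polyanskiy and Y. Wu, "Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens," arXiv:1902.05616, 2019.

[26] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, 1973.

[27] F. Pukelsheim, *Optimal Design of Experiments*. SIAM, 2006.

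[28] A. Rohde and L. Steinberger, "Geometrizing rates of convergence under local differential privacy constraints," *Ann. Statist.*, 2020.

[29] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.

[30] M. Ye and A. Barg, "Optimal schemes for discrete distribution estimation under locally differential privacy," *IEEE Trans. Inf. Theory*, 2018.
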